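\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.3cm,vmargin=3.3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lma}[prop]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\CZ}{CZ}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Short proofs of Hamiltonian no-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atallah and Shelukhin proved that a closed symplectic manifold has no
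non-trivial Hamiltonian diffeomorphism of finite order if it is Calabi-Yau,
negative monotone, or monotone and not geometrically uniruled. We give short
proofs of these results. The first two cases follow by comparing two fixed
points. In the third, an element of prime order $p$ would make $\Z/p\Z$ act
freely, preserving signs, on a set of holomorphic sections whose signed count
is $\pm1$. Neither argument uses local or equivariant Floer homology, barcodes,
or Steenrod operations. We also obtain the refinement of the monotone case in
terms of quantum Steenrod powers, for every prime, from the equivariant
pair-of-pants product and an inequality between minors of a matrix.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Which closed symplectic manifolds carry a Hamiltonian diffeomorphism
$\phi\neq\id$ of finite order? Following \cite{AS}, we call such a map
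\emph{Hamiltonian torsion}. Polterovich \cite{Pol02} showed that there is none
in the aspherical case. The obvious examples come from circle actions, which
exist only on uniruled manifolds by a theorem of McDuff \cite{McD}. McDuff and
Salamon \cite[Chapter 14, Problem 24]{MSintro} asked for a comparable
obstruction for finite groups.

Atallah and Shelukhin \cite{AS} excluded torsion on Calabi-Yau and negative
monotone manifolds, and proved that a monotone manifold with torsion is covered
by holomorphic spheres. They treat $\phi$ as a counterexample to the Conley
conjecture. This requires local Floer homology and carriers of spectral
invariants for connected sets of fixed points, and a study of high iterates in
the manner of \cite{SZ,GG12}. In the monotone case they use a Smith inequality
for barcodes to show that $\phi$ is a generalized pseudo-rotation. They then
adapt the work on pseudo-rotations \cite{S20,S21} (see also \cite{CGG}) to show
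that a quantum Steenrod power of the point class is deformed, which produces
the spheres. Bai, Shelukhin, Wilkins and Xu \cite{BSWX} recently extended this
conclusion to all closed symplectic manifolds, using equivariant Floer theory,
integral virtual counts, and Morse-Bott homological perturbation.

We work instead with the Hamiltonian loop obtained by repeating an isotopy from
$\id$ to $\phi$ until it closes up. Our main observation concerns the fibration
over $S^2$ defined by this loop. If $\phi$ has prime order $p$, then $\Z/p\Z$
acts on the fibration, \emph{trivially on the fiber over $0$} and by powers of
$\phi$ on the fiber over $\infty$. Because of the first property, any compatible
almost complex structure $J$ on $M$, invariant or not, extends to an invariant
one on the total space. Suppose that some point of the fiber over $0$ lies on no
$J$-sphere. The invertibility of the Seidel element then shows that the signed
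number of rigid holomorphic sections through this point is $\pm1$. Because of
the second property, an invariant section among these would have negative
invariant index, so generically there is none. Hence $p$ divides $\pm1$.

Several ingredients are borrowed. The use of the Seidel element on a manifold
that is not uniruled is McDuff's \cite[Section 2]{McD}, and symmetries of the
fibration were used to study this element for circle actions in
\cite{Sei97,MT}. Achieving transversality separately for invariant and
non-invariant curves is a known device; see for instance \cite{KS}.

\subsection{Main results}

Throughout, $(M,\om)$ is a closed connected symplectic manifold of dimension
$2n$, and $c_1=c_1(TM)$. It is \emph{monotone}, respectively \emph{negative
monotone}, if $[\om]=\kappa c_1$ on $\pi_2(M)$ with $\kappa>0$, respectively
$\kappa<0$. It is \emph{Calabi-Yau} if $c_1$ vanishes on $\pi_2(M)$, and
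\emph{symplectically aspherical} if $[\om]$ does.

The three theorems below are the no-torsion theorems of \cite{AS}, with no added
hypotheses. Our contribution is their proofs. We do not address the metric
results of \cite{AS}, or the extension of Theorems \ref{thm:geom} and
\ref{thm:St} to non-monotone manifolds in \cite{BSWX}.

\subsubsection{Topological conditions}

\begin{thm}\label{thm:top}
If $(M,\om)$ has Hamiltonian torsion, then some $A\in\pi_2(M)$ satisfies
$\om(A)>0$ and $c_1(A)>0$. In particular, if $(M,\om)$ is symplectically
aspherical, Calabi-Yau or negative monotone, then $\Ham(M,\om)$ has no
non-trivial finite subgroup.
\end{thm}

The class $A$ is swept out under the loop by a path joining two fixed points.
This is Polterovich's argument, with the mean-index recorded alongside the
action as in \cite{Pol97}. As in \cite{AS}, the sign of the mean-index comes
from an estimate of Salamon and Zehnder.

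\subsubsection{Conditions in terms of pseudo-holomorphic curves}

\begin{thm}\label{thm:geom}
Let $(M,\om)$ be monotone. If $\Ham(M,\om)$ has a non-trivial finite subgroup,
then for every $\om$-compatible almost complex structure $J$, every point of $M$
lies on a non-constant $J$-holomorphic sphere.
\end{thm}

The proof is the count described above. It occupies Sections \ref{sec:seidel},
\ref{sec:sym} and \ref{sec:proofgeom}, and uses only closed holomorphic curves
and classical transversality.

The last theorem refines Theorem \ref{thm:geom}. Let $\mu\in H^{2n}(M;\F_p)$ be
Poincar\'e dual to a point, and let $u$ be the equivariant parameter of degree
$2$. The classical total Steenrod power of $\mu$ is
$St_p(\mu)=\pm u^{(p-1)n}\mu$, with a sign depending on conventions. We write
$QSt_p$ for the quantum Steenrod power.

\begin{thm}\label{thm:St}
If $(M,\om)$ is monotone and has Hamiltonian torsion, then
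$QSt_p(\mu)\neq St_p(\mu)$ for every prime $p$.
\end{thm}

In \cite{AS} this is stated for $p$ coprime to the order of $\phi$. For this
theorem alone we use equivariant Floer theory, as the earlier proofs do, but only
for non-degenerate Hamiltonians. We do not need to show that $\phi$ is a
pseudo-rotation, and there is no Morse-Bott theory or local Floer homology. We
read off a single number $W$ from the Floer complex. For perturbations of torsion
it starts out positive and stays bounded under iteration, while
$QSt_p(\mu)=St_p(\mu)$ would force it to grow geometrically. The growth estimate
merges two inequalities of Shelukhin, for bar-lengths \cite{S22} and for spectral
invariants of pseudo-rotations \cite{S20}, and the idea of comparing with $u=0$
is taken from there.

\section{Preliminary material}

The four propositions in this section are quoted from the literature. None of
them concerns maps of finite order.

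\subsection{Basic setup}

A Hamiltonian is a smooth function $K$ on $\R/\Z\times M$; we impose no
normalization. Its flow is $\phi_K^t$, and its $m$-th iterate is
$K^{(m)}(t,x)=mK(mt,x)$. A \emph{capped orbit} $\ol x$ is a contractible
$1$-periodic orbit $x$ together with a homotopy class of spanning discs. It has
an action
\[
\cA_K(\ol x)=\int_0^1K(t,x(t))\,dt-\int_{\ol x}\om ,
\]
a mean-index $\Delta_K(\ol x)$ and, if non-degenerate, a Conley-Zehnder index
$\CZ_K(\ol x)$. The indices are those of the linearized flow, viewed as a path in
$Sp(2n,\R)$ by means of the capping. A maximum of a $C^2$-small Morse function
has $\CZ=n$. Recapping by $A\in\pi_2(M)$ lowers the action by $\om(A)$ and both
indices by $2c_1(A)$. Passing to the iterate $\ol x^{(m)}$ multiplies the action
and the mean-index by $m$. The mean-index of a loop in $Sp(2n,\R)$ depends only
on its homotopy class.

\begin{prop}[{\cite[Section 3]{SZ}; see also \cite[Section 2]{GG09}}]
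\label{prop:index}
Let $\Phi:[0,1]\to Sp(2n,\R)$ be a path starting at the identity. Every such path
$\Psi$ that is non-degenerate and close enough to $\Phi$ satisfies
$|\CZ(\Psi)-\Delta(\Phi)|\le n$. The inequality is strict if $\Phi(1)$ has an
eigenvalue other than $1$.
\end{prop}

\subsection{Spectral invariants}

Let $c_+(K)$ be the spectral invariant of the fundamental class over $\Q$. Put
$c_-(K)=-c_+(\ol K)$, where $\ol K(t,x)=-K(1-t,x)$. Time reversal changes the
signs of actions and indices, so the usual continuity, non-degeneracy and
spectrality properties take the following form.

\begin{prop}[\cite{Sch,Oh,U08,U10}]\label{prop:spec}
The numbers $c_\pm(K)$ are continuous in $K$ for the $C^0$-norm, and
$c_+(K)>c_-(K)$ if $\phi_K^1\neq\id$. If $K$ is non-degenerate, then $c_\pm(K)$
is the action of a capped orbit of Conley-Zehnder index $\pm n$.
\end{prop}

This is used only for Theorem \ref{thm:top}. Outside the semi-positive case it
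rests on Floer homology with rational virtual cycles (see \cite{FOOO}), as does
the corresponding part of \cite{AS}.

\subsection{The Seidel element}\label{sec:seidel}

Let $(M,\om)$ be monotone. A smooth loop $\ga=\{\ga_t\}_{t\in\R/\Z}$ in
$\Ham(M,\om)$ defines a fibration $\pi:P\to S^2=\C\cup\{\infty\}$, glued from two
copies of $\C\times M$ by
\[
(z,y)_0\sim\bigl(1/z,\ga_t^{-1}(y)\bigr)_\infty,\qquad z=re^{2\pi it},\ r>0.
\]
We identify $M$ with the fiber over $0$ and write $T^vP=\ker d\pi$. The
\emph{degree} of a section $s$ is $\deg s=\langle c_1(T^vP),[s]\rangle$. An almost
complex structure $\wh J$ on $P$ is \emph{fibered} if $\pi$ is holomorphic and
$\wh J$ is $\om$-compatible on each fiber. For a holomorphic section $s$, the
linearized equation is a real Cauchy-Riemann operator on $s^*T^vP$. We denote by
$D_s$ its restriction to the $W^{1,q}$ sections \emph{that vanish at $0$}, for a
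fixed $q>2$. The index of $D_s$ is $2\deg s$. If $D_s$ is invertible, deforming it
to a complex linear operator assigns a sign to $s$.

A fibered structure is tamed by the coupling form plus a large multiple of an
area form of the base. The classes of two sections differ by a spherical class in
the fiber, so by monotonicity the degree of a section determines its area. Gromov
compactness therefore applies to holomorphic sections of a given degree. A limit
consists of one section and finitely many non-constant spheres in fibers, each
with $c_1>0$.

\begin{prop}[{\cite{Sei97}; with signs, \cite[Chapter 8 and Section 11.4]{MS}}]
\label{prop:seidel}
For generic fibered $\wh J$ and generic $x\in M$, the signed number
$N(\ga)\in\Z$ of holomorphic sections of degree $0$ through $x$ is finite and
independent of the choices. The Seidel element in the quantum homology of $M$ has
the form
\[
S(\ga)=N(\ga)\,\tau_\ga[M]+b_\ga ,
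\]
where $\tau_\ga$ is a power of the Novikov variable and $b_\ga$ is a combination
of classes in $H_{<2n}(M)$. It satisfies $S(\ga)*S(\ga^{-1})=[M]$.
\end{prop}

\subsection{Floer theory}\label{sec:floer}

This subsection is used only for Theorem \ref{thm:St}. For a ring $R$, let
$\Lambda_R$ be the ring of series $\sum a_iT^{e_i}$ with $a_i\in R$ and real
exponents $e_i\to\infty$. The valuation $\val$ is the least exponent that occurs,
and $\Lambda^0_R=\{\val\ge0\}$. Fix a prime $p$ and put $\bK=\F_p((u))$.

Let $M$ be monotone and $K$ non-degenerate. The Floer complex $C(K)$ is the free
$\Lambda^0_{\F_p}$-module on the contractible $1$-periodic orbits. Its
differential $d_K$ counts trajectories of index one, weighted by
$T^{\mathrm{energy}}$. A capped orbit $\ol x$ is identified with
$T^{-\cA_K(\ol x)}x\in C(K)\otimes\Lambda_{\F_p}$. The PSS isomorphism identifies
the homology of $C(K)\otimes\Lambda_{\F_p}$ with $H^*(M;\Lambda_{\F_p})$. It
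represents $\mu$ by a cycle $z_K$, which is an $\F_p$-linear combination of capped
orbits of index $-n$. The module $H(C(K))$ and the class $[z_K]$ are independent
of the auxiliary choices.

Let $\mathrm{Fr}^*$ denote extension of scalars along the map
$\Lambda^0_{\F_p}\to\Lambda^0_\bK$, $T^e\mapsto T^{pe}$. For a module $X$ write
$X\langle\theta\rangle=X\oplus X\theta$.

\begin{prop}\label{prop:pants}
Suppose that $K$ and $L=K^{(p)}$ are non-degenerate. There are a differential
$\wh d$ on $\wh C=(C(L)\otimes\Lambda^0_\bK)\langle\theta\rangle$ and a
$\Lambda_\bK$-linear isomorphism
$\Theta:H^*(M;\Lambda_\bK)\langle\theta\rangle\to H(\wh C)\otimes\Lambda_\bK$ with
the following properties.
\begin{enumerate}[label=(\roman*)]
\item The class $\Theta(\mu)$ is represented by a cycle $\wh z$ such that, in the
basis of orbits, $\wh d$ and $\wh z$ have entries in $\Lambda_{\F_p[[u]]}$ and
\[
\wh d\,|_{u=0}=\begin{pmatrix}d_L&0\\ \ast&\pm d_L\end{pmatrix},\qquad
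\wh z\,|_{u=0}=\begin{pmatrix}z_L\\ \ast\end{pmatrix}.
\]
\item There is an isomorphism of $\Lambda^0_\bK$-modules
$\mathrm{Fr}^*H(C(K))\langle\theta\rangle\to H(\wh C)$ which, after inverting $T$,
sends $[z_K]$ to a non-zero $\bK$-multiple of $\Theta(QSt_p(\mu))$.
\end{enumerate}
\end{prop}

Here $\wh C$ is the $\Z/p\Z$-equivariant Floer complex with $u$ inverted, $\Theta$
is the equivariant PSS map, and (i) records the leading terms of their
definitions. The map in (ii) is the $p$-th tensor power followed by the
equivariant pair-of-pants product. That it is an isomorphism is the theorem of
Seidel \cite{Sei15} and Shelukhin-Zhao \cite{SZh}, in the monotone form of
\cite{S22}. Its compatibility with $QSt_p$ is due to Wilkins \cite{Wil} for $p=2$,
and to Bai and Xu for all $p$; see \cite[Sections 1.3 and 2]{BSWX}. These sources
use cohomological conventions, which amounts to replacing $K$ by $\ol K$.

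\section{Hamiltonian torsion}

Let $\phi=\phi_H^1\neq\id$ have order $k$. Then $\phi$ is an isometry of an averaged
metric, and an isometry of a connected manifold is determined by its $1$-jet at
one point. So at a fixed point $y$ the map $D\phi_y$ is not the identity. Having
finite order, it is diagonalizable over $\C$. Thus
\begin{equation}\label{eq:eigen}
D\phi_y\text{ has an eigenvalue other than $1$ at every fixed point $y$.}
\end{equation}

\subsection{Actions and indices}

\begin{lma}\label{lma:sweep}
Let $\ol x,\ol y$ be capped orbits of a Hamiltonian $K$ with $(\phi^1_K)^k=\id$.
Then there is $A\in\pi_2(M)$ with
\[
\om(A)=k\bigl(\cA_K(\ol x)-\cA_K(\ol y)\bigr),\qquad
2c_1(A)=k\bigl(\Delta_K(\ol x)-\Delta_K(\ol y)\bigr).
\]
\end{lma}

\begin{proof}
All trajectories of $K^{(k)}$ are $1$-periodic. A path from $y(0)$ to $x(0)$
therefore gives a path of capped orbits of $K^{(k)}$ from $\ol y^{(k)}$ to
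$\ol x^{(k)}\#A$, for some $A$. The action is constant along this path, which
consists of critical points. The mean-index is constant because the linearized
flows are homotopic loops. Now compare the two ends.
\end{proof}

We perturb $\phi$ by a flow that commutes with it. Reparametrize time so that
$\phi_H^t$ is stationary for $t\in[\frac12,1]$. Let $\chi(t)$ be a smooth function
on $\R/\Z$ of integral $1$, supported in $(\frac12,1)$. Choose a $\phi$-invariant
Morse function $f$, which exists by \cite{Was}, and set
\[
H_\eps=H+\eps\chi f .
\]

\begin{lma}\label{lma:perturb}
Fix $m\ge1$. For all small $\eps>0$ the Hamiltonian $K=H_\eps^{(m)}$ is
non-degenerate. Each of its $1$-periodic orbits $x$ starts at a critical point of
$f$ and is also an orbit of $H^{(m)}$. For every capping,
\[
\cA_K(\ol x)=\cA_{H^{(m)}}(\ol x)+m\eps f(x(0)),\qquad
|\CZ_K(\ol x)-\Delta_{H^{(m)}}(\ol x)|\le n,
\]
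and the inequality is strict if $m=1$.
\end{lma}

\begin{proof}
Since $\phi$ commutes with the flow of $f$, we have $\phi^1_K=\phi_f^{m\eps}\phi^m$
and $(\phi^1_K)^k=\phi_f^{km\eps}$. For small $\eps$, the fixed points of the last
map are the critical points of $f$, and they are non-degenerate. So the fixed
points of $\phi^1_K$ are also critical and non-degenerate. As $\phi$ permutes the
critical points, an $H$-trajectory starting at one of them sits at a critical point
whenever $\chi\ne0$. It is therefore an $H_\eps$-trajectory, and the formula for the
action follows. The difference of indices does not depend on the capping, so only
finitely many paths in $Sp(2n,\R)$ need be considered. Apply Proposition
\ref{prop:index} to each, using \eqref{eq:eigen} when $m=1$.
\end{proof}

\subsection{The symmetric fibration}\label{sec:sym}

Suppose now that the order of $\phi$ is a prime $p$. Let $P$ be the fibration of
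the loop $\ga_t=\phi_H^{pt}$, and let $\zeta=e^{2\pi i/p}$. Since
$\ga_{t+1/p}=\ga_t\phi$, the formulas
\[
(z,y)_0\mapsto(\zeta z,y)_0,\qquad
(w,y)_\infty\mapsto\bigl(\zeta^{-1}w,\phi^{-1}(y)\bigr)_\infty
\]
agree on the overlap. They define a fiberwise symplectic action of $G=\Z/p\Z$ on
$P$, which covers a rotation of $S^2$ and fixes the fiber over $0$ pointwise. Thus
$G$ acts on the sections through any given $x\in M$, by
$(g\cdot s)(z)=g\,s(g^{-1}z)$. The stabilizer of a section is either trivial or all
of $G$. If $\wh J$ and a holomorphic section $s$ are both invariant, then $D_s$ is
equivariant. We write $D_s^G$ for the induced operator from invariant sections to
invariant $(0,1)$-forms.

\begin{lma}\label{lma:index}
Let $s$ be an invariant holomorphic section for an invariant fibered structure. If
$\deg s\le0$, then $D_s^G$ has negative index.
\end{lma}

\begin{proof}
Replacing the operator by its complex linear part does not change the index, and
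makes $E=s^*T^vP$ a holomorphic $G$-bundle. The group acts trivially on $E_0$. Its
generator acts on $E_\infty$ by $D\phi_y^{-1}$, for a fixed point $y$ of $\phi$, and
this action is non-trivial by \eqref{eq:eigen}.

Let $\rho(z)=z^p$ be the quotient map, and let $E'=(\rho_*E)^G$ be the sheaf of
invariant holomorphic sections, so that $H^i(E')=H^i(E)^G$. Averaging gives an
invariant holomorphic frame of $E$ near $0$, and a holomorphic frame
$e_1,\dots,e_n$ of eigensections near $\infty$. The first is also a frame of $E'$.
The second gives a frame $w^{a_1}e_1,\dots,w^{a_n}e_n$ of $E'$, where $0\le a_i<p$
and not all $a_i$ vanish. So $E'$ is a vector bundle of rank $n$. The determinant of
$\rho^*E'\to E$ vanishes only at $\infty$, and there to order $\sum a_i$. Hence
\[
p\deg E'=\deg s-\sum a_i<0 .
\]
By Riemann-Roch, the complex index on all invariant sections is $n+\deg E'$.
Vanishing at $0$ imposes $n$ complex conditions. The real index of $D_s^G$ is
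therefore $2\deg E'<0$.
\end{proof}

\begin{lma}\label{lma:trans}
Let $J$ be any $\om$-compatible almost complex structure on $M$, and let $x\in M$.
There is an invariant fibered structure $\wh J$, equal to $J$ on the fiber over $0$,
such that for every holomorphic section $s$ through $x$:
\begin{enumerate}[label=(\roman*)]
\item if $s$ is invariant, then $D_s^G$ is onto;
\item if $s$ is not invariant, then $D_s$ is onto.
\end{enumerate}
\end{lma}

\begin{proof}
Extend the metric $\om(\cdot,J\cdot)$ from the fiber over $0$ to $T^vP$, and average
it over $G$. This does not change it over $0$, where $G$ acts trivially. Polar
decomposition gives an invariant compatible complex structure on $T^vP$ extending
$J$. Lifting the complex structure $j$ of $S^2$ to an invariant complement of $T^vP$
gives an invariant fibered structure $\wh J_0$.

For an invariant section $\nu$ of $\mathrm{Hom}^{0,1}(\pi^*TS^2,T^vP)$, the structure
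$\wh J_\nu=\wh J_0+2\nu\circ j\circ d\pi$ is invariant and fibered, and agrees with
$\wh J_0$ on the fibers. Its holomorphic sections are the solutions of
\[
\ol\partial_{\wh J_0}s=\nu\circ s .
\]
Let $\nu$ vary in a separable Banach space of smooth invariant sections that is
dense among all of them, such as Floer's $C_\varepsilon$ space. We consider the
equation on two Banach manifolds of $W^{1,q}$ sections through $x$: the invariant
ones, with values in invariant $L^q$ forms, and the non-invariant ones, with values
in all $L^q$ forms. By the Sard-Smale theorem it suffices to prove, in both cases,
that $(\xi,\nu')\mapsto D_s\xi-\nu'\circ s$ is onto at each solution. Since $D_s$ and
$D_s^G$ are Fredholm, it is enough that the forms $\nu'\circ s$, with $\nu'$ smooth and
invariant, be dense in the target.

If $s$ is invariant, extend any smooth invariant form along $s$ to $P$ and average
the extension. This exhibits the form as $\nu'\circ s$.

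If $s$ is not invariant, its $p$ translates are distinct holomorphic sections. By the
Carleman similarity principle \cite[Section 2.3]{MS}, they meet only over a finite
set $Z\subset S^2$. A smooth form $\eta$ along $s$ that vanishes near $Z$ has an
extension $\nu''$ to $P$ that vanishes along the other translates. Then
$\nu'=\sum_{g\in G}g_*\nu''$ is invariant and $\nu'\circ s=\eta$. Such forms $\eta$ are
dense in $L^q$.
\end{proof}

\section{Proofs of no-torsion theorems}

\subsection{Proof of Theorem \ref{thm:top}}

Let $\phi=\phi^1_H$ be Hamiltonian torsion and let $\eps>0$ be small. By Proposition
\ref{prop:spec}, $H_\eps$ has capped orbits $\ol x_\pm$ of index $\pm n$ and action
$c_\pm(H_\eps)$. By Lemma \ref{lma:perturb} they are capped orbits of $H$, and
\[
\Delta_H(\ol x_+)>0>\Delta_H(\ol x_-).
\]
As $\eps\to0$, the difference $\cA_H(\ol x_+)-\cA_H(\ol x_-)$ tends to
$c_+(H)-c_-(H)>0$. For small $\eps$, Lemma \ref{lma:sweep} therefore gives a class $A$
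with $\om(A)>0$ and $c_1(A)>0$. \qed

\subsection{Proof of Theorem \ref{thm:geom}}\label{sec:proofgeom}

A non-trivial finite subgroup contains an element $\phi$ of prime order $p$. Let
$\ga$, $P$ and $G$ be as in Section \ref{sec:sym}. Suppose that $x\in M$ lies on no
non-constant $J$-holomorphic sphere. We compute $N(\ga)$ in two ways.

By Gromov compactness, the genus zero Gromov-Witten invariants of $M$ with a point
constraint vanish in all non-zero classes. Hence $[pt]*b=0$ for $b\in H_{<2n}(M)$, and
Proposition \ref{prop:seidel} gives
\[
[pt]=[pt]*S(\ga)*S(\ga^{-1})=N(\ga)N(\ga^{-1})\,\tau_\ga\tau_{\ga^{-1}}[pt].
\]
Both counts are integers, so $N(\ga)=\pm1$.

Next take $\wh J$ from Lemma \ref{lma:trans}. Let $\cM$ be the set of
$\wh J$-holomorphic sections through $x$ of degree at most $0$. A surjective operator
cannot have negative index, so Lemmas \ref{lma:index} and \ref{lma:trans}(i) show that
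$\cM$ contains no invariant section. Thus $G$ acts freely on $\cM$. By Lemma
\ref{lma:trans}(ii), $D_s$ is onto for each $s\in\cM$. Its index is $2\deg s\le0$, so
$\deg s=0$ and $D_s$ is invertible.

We claim that $\cM$ is finite and has signed count $N(\ga)$. Let $\wh J_i\to\wh J$ be a
$C^\infty$-convergent sequence of fibered structures, let $x_i\to x$ in $M$, and let
$s_i$ be a $\wh J_i$-holomorphic section of degree $0$ through $x_i$. A subsequence
Gromov converges to a section $s$ together with non-constant spheres $v_1,\dots,v_l$
in fibers, and
\[
\deg s=-\sum_a c_1(v_a)\le-l .
\]
The image of the limit contains $x$. No $v_a$ passes through $x$, since $\wh J=J$ on the
fiber over $0$. So $s$ does, and $s\in\cM$. But then $\deg s=0$, so $l=0$ and the
convergence is smooth.

Taking $(\wh J_i,x_i)$ constant, we see that the discrete set $\cM$ is compact, hence
finite. Now take $(\wh J_i,x_i)$ generic. For large $i$, the implicit function theorem
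gives exactly one $\wh J_i$-holomorphic section through $x_i$ near each $s\in\cM$, and it
has the same sign as $s$. By the convergence just proved there are no others of degree
$0$. This proves the claim.

Finally, $G$ preserves $\wh J$, so $g\in G$ conjugates $D_s$ to $D_{g\cdot s}$ by complex
linear isomorphisms. The free action on $\cM$ therefore preserves signs. Hence $p$
divides $N(\ga)=\pm1$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:St}}

We begin with linear algebra over a field $\F$. For a matrix $B$ of rank $b$ over
$\Lambda_\F$, let $v(B)$ be the least valuation of its $b\times b$ minors, with $v(0)=0$.
This number is unchanged by changes of basis over $\Lambda^0_\F$.

Let $(C,d)$ be a free complex of finite rank over the valuation ring $\Lambda^0_\F$. Then
$\ker d$ is a direct summand. The Smith normal form of $d$, as a map from a complement to
$\ker d$, gives a basis $x_i,y_j,w_j$ of $C$ with
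\[
dy_j=T^{\beta_j}w_j,\qquad dx_i=dw_j=0 .
\]
The sum $\beta=\sum\beta_j$ is the length of the torsion submodule of $H(C)$. Let
$z\in C\otimes\Lambda_\F$ be a cycle that is not a boundary, and let $\lambda$ be the least
valuation of its $x_i$-coordinates. Equivalently, $\lambda$ is the largest number such that
$T^{-\lambda}[z]$ lies in the image of $H(C)$. So $\beta$ and $\lambda$ depend only on $H(C)$
and $[z]$. Write $(d\,|\,z)$ for the matrix of $d$ with the column $z$ appended. In the basis
above one reads off
\begin{equation}\label{eq:minors}
v(d)=\beta,\qquad v(d\,|\,z)=\beta+\lambda .
\end{equation}
For a non-degenerate Hamiltonian $K$ we apply this to $C(K)$ and $z_K$, and define
\[
W(K)=v(d_K)+v(d_K\,|\,z_K)=2\beta+\lambda .
\]

\begin{lma}\label{lma:growth}
Suppose that $QSt_p(\mu)=St_p(\mu)$. If $K$ and $L=K^{(p)}$ are non-degenerate, then
$W(L)\ge p\,W(K)$.
\end{lma}

\begin{proof}
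By hypothesis, the isomorphism of Proposition \ref{prop:pants}(ii) sends $[z_K]$ to a
non-zero $\bK$-multiple of $[\wh z\,]$. Non-zero elements of $\bK$ have valuation zero. The
operation $\mathrm{Fr}^*$ multiplies $\beta$ and $\lambda$ by $p$, and adjoining $\theta$
doubles $\beta$. So \eqref{eq:minors} gives
\[
v(\wh d\;|\,\wh z\,)=p\,W(K).
\]

Let $b$ be the rank of $d_L$. Over the respective Novikov fields, $\wh C$ has twice the
dimension of $C(L)$. The same holds for their homologies, since $\Theta$ is an isomorphism.
Thus $\wh d$ has rank $2b$, and $(\wh d\;|\,\wh z\,)$ has rank $2b+1$. Choose minors of
$(d_L\,|\,z_L)$ and of $d_L$, of sizes $b+1$ and $b$, with least valuation. Place their rows
and columns in the first and second blocks of Proposition \ref{prop:pants}(i), respectively.
This selects a minor of $(\wh d\;|\,\wh z\,)$ of size $2b+1$. At $u=0$ its matrix is block
triangular, so it equals the product of the two chosen minors up to sign. Setting $u=0$ can
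only raise valuations. Hence $v(\wh d\;|\,\wh z\,)\le W(L)$.
\end{proof}

Now let $\phi=\phi_H^1$ be Hamiltonian torsion, with $[\om]=\kappa c_1$ on $\pi_2(M)$ and
$\kappa>0$. Since $C(H_\eps)\ne0$, Lemma \ref{lma:perturb} shows that $H$ has a capped orbit.
Add a constant to $H$ so that $\cA_H=\frac\kappa2\Delta_H$ on this orbit. The same relation
holds for its iterates. Lemma \ref{lma:sweep}, applied to $H^{(m)}$, then gives
\begin{equation}\label{eq:prop}
\cA_{H^{(m)}}(\ol x)=\tfrac\kappa2\,\Delta_{H^{(m)}}(\ol x)
\end{equation}
for all $m\ge1$ and all capped orbits $\ol x$ of $H^{(m)}$. We deduce two bounds.

First, the actions of the capped orbits of $H$ that start at critical points of $f$ lie in
finitely many cosets of $\kappa\Z$. Choose $\delta>0$ so that the negative ones are at most
$-2\delta$. For small $\eps$, a capped orbit of $H_\eps$ of index $-n$ has $\Delta_H<0$ by
Lemma \ref{lma:perturb}. By \eqref{eq:prop} it has $\cA_H\le-2\delta$, and so
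$\cA_{H_\eps}\le-\delta$. Thus $z_{H_\eps}\in T^\delta C(H_\eps)$, and
\begin{equation}\label{eq:lower}
W(H_\eps)\ge\delta .
\end{equation}

Second, fix $m$ and let $K=H_\eps^{(m)}$. For small $\eps$, Lemma \ref{lma:perturb} and
\eqref{eq:prop} give $|\cA_K-\frac\kappa2\CZ_K|\le\kappa n$ on all capped orbits. An exponent
of $T$ in $d_K$ is the difference of the actions of two capped orbits of adjacent indices. An
exponent in $z_K$ is minus the action of a capped orbit of index $-n$. So all these exponents
are at most $3\kappa n$. The matrices have at most $r$ rows, where $r$ is the number of
critical points of $f$. Every non-zero minor therefore has valuation at most $3\kappa nr$, and
\begin{equation}\label{eq:upper}
W(H_\eps^{(m)})\le6\kappa nr .
\end{equation}

Choose a power $m$ of $p$ with $m\delta>6\kappa nr$. Then choose $\eps$ so small that
\eqref{eq:lower} and \eqref{eq:upper} hold and the first $m$ iterates of $H_\eps$ are
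non-degenerate. If $QSt_p(\mu)=St_p(\mu)$, repeated use of Lemma \ref{lma:growth} gives
$W(H_\eps^{(m)})\ge m\,W(H_\eps)\ge m\delta$, contradicting \eqref{eq:upper}. \qed

\end{document}
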